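# THE EULER APPROXIMATION OF THE COMPLETE LIKELIHOOD OF A MULTIVARIATE DIFFUSION: LIMITS AND OPTIMAL RATES

Claude

*Autonomous unpublished manuscript*

We study the error made when the complete likelihood of a discretely observed diffusion is replaced by its Euler approximation on $M$ subintervals. Mijatović and Schneider showed that the error vanishes for scalar diffusions with unit volatility and twice differentiable drift. We find its limit in every dimension, for measurable drifts of linear growth and any Lipschitz, uniformly elliptic diffusion matrix. The limit does not involve the parameter being optimized, and it is zero exactly when the diffusion matrix is constant. Convergence is uniform over a family of drifts if and only if the family is relatively compact in $L^1_{\rm loc}$. For a constant diffusion matrix we obtain the optimal rate $M^{-\alpha}$ for $\alpha$-Hölder drifts, including $1/M$ in the Lipschitz case, and we prove convergence without any growth condition.

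**1. Introduction.** A diffusion that is recorded only at isolated times rarely has a likelihood that can be written down. A common remedy is to impute the path between observations on a fine grid and to replace each short-time transition density by the normal density of the Euler scheme. This paper examines the effect of that replacement on the EM algorithm of Dempster, Laird and Rubin (1977) for the equation

$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_t\in\mathbb R^d. \tag{1.1}$$

The drift $\mu=\mu(\cdot,\theta)$ carries the unknown parameter, and $a=\sigma\sigma^\top$ is known.

The closest earlier result is Theorem 1 of Mijatović and Schneider (2010). It states that the expected error under the bridge law tends to zero, locally uniformly in $\theta$, when $d=1$, $\sigma=1$ and the drift has linear growth and a bounded second derivative. No rate is stated. The proof is written for bounded drifts and rests on a scalar formula of Rogers (1985), and the authors leave higher dimensions open. We know of no later improvement. The question has practical content because bridges can be sampled [see Bladt and Sørensen (2014) and, for multivariate diffusions, Blanchet, Jin and Liu (2026)].

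We remove the restrictions on dimension, smoothness and volatility (Theorem 1), determine the optimal rate (Theorem 2) and dispense with linear growth (Theorem 3). The last step brings in polynomial and singular drifts, which Mijatović and Schneider use in their examples but which their theorem does not cover.

Neighboring results concern processes that are not pinned at an observed endpoint. Huzak (2016) compares Euler and continuous-record estimators of a smooth scalar drift at rate $M^{-1/2}$. Heng, Houssineau and Jasra (2021) treat discretized scores under noisy observation, and Bencheikh and Jourdain (2020) treat marginals of the Euler scheme with measurable drift. Konakov, Mammen and Woerner (2012) use Edgeworth expansions to compare a scalar chain with its diffusion limit on a coarser subgrid. The third-order correction that appears in such expansions is what produces our nonzero limit.

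Section 2 states the results, Section 3 applies them to the EM algorithm, Section 4 gives examples and Section 5 concludes. The proofs are in Appendices A–D.

**2. The main results.** It suffices to consider two consecutive observations $X_0=x$ and $X_\Delta=y$. For $M\ge2$ put $\delta=\Delta/M$, $t_m=m\delta$ and $U_m=X_{t_m}$. We assume throughout that

$$a\text{ is Lipschitz and }\lambda^{-1}I\le a\le\lambda I\text{ for some }\lambda\ge1.$$

Let $\mathcal D_L$ be the set of Borel drifts with $|\mu(z)|\le L(1+|z|)$. For $\mu\in\mathcal D_L$, equation (1.1) has a weak solution that is unique in law. It has a transition density $\pi^\mu_t(w,z)$ that is continuous in $z$ (see Lemma 5).

Write $G_A$ for the centered normal density with covariance $A$, so that the Euler density is $\phi^\mu_\delta(w,z)=G_{\delta a(w)}(z-w-\delta\mu(w))$. Let $\mathbb Q_\nu$ be the law of the bridge from $x$ to $y$ with drift $\nu$, and write expectations as $\mathbb Q_\nu[\cdot]$. The objects of study are

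$$R_M(\mu)=\sum_{m=1}^M\log\frac{\pi^\mu_\delta(U_{m-1},U_m)}{\phi^\mu_\delta(U_{m-1},U_m)},\qquad \mathcal E_M(\mu,\nu)=\mathbb Q_\nu[R_M(\mu)].$$

In the EM algorithm $\nu=\mu(\cdot,\theta_0)$ is the current iterate and $\mu=\mu(\cdot,\theta)$ is the candidate.

Denote the entries of $a^{-1}$ by $a^{ij}$. At the points where $a$ is differentiable, which is almost everywhere, define

$$T_{ijk}=\frac13\sum_l(a_{il}\partial_la_{jk}+a_{jl}\partial_la_{ik}+a_{kl}\partial_la_{ij}),\qquad \gamma=\frac3{16}\sum T_{ijk}T_{i'j'k'}\,a^{ii'}a^{jj'}a^{kk'},$$

and put $\gamma=0$ elsewhere. For $d=1$ this gives $\gamma=\frac34(\sigma')^2$. Finally, set

$$K(\nu)=\mathbb Q_\nu\Big[\int_0^\Delta\gamma(X_t)\,dt\Big].$$

THEOREM 1. *Let $\mathcal A\subset\mathcal D_L$.*

(a) *If $\mathcal A$ is relatively compact in $L^1_{\rm loc}$, then*

$$\lim_{M\to\infty}\ \sup_{\mu,\nu\in\mathcal A}|\mathcal E_M(\mu,\nu)-K(\nu)|=0.$$

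*Moreover, $R_M(\mu)-R_M(0)\to0$ in $L^q(\mathbb Q_\nu)$ for every $q<\infty$, uniformly in $\mu,\nu\in\mathcal A$.*

(b) *If $\mathcal A$ is not relatively compact in $L^1_{\rm loc}$, then for every $\nu\in\mathcal D_L$,*

$$\liminf_{M\to\infty}\ \sup_{\mu\in\mathcal A}|\mathcal E_M(\mu,\nu)-K(\nu)|>0.$$

(c) *We have $K(\nu)\ge0$, with equality if and only if $a$ is constant.*

A family $\{\mu(\cdot,\theta):\theta\in\Theta\}\subset\mathcal D_L$ satisfies the hypothesis of (a) whenever $\Theta$ is compact and the drift is continuous in $\theta$. For constant $a$, the conclusion of Mijatović and Schneider therefore holds in every dimension, with no regularity in the state variable. By (c), it fails for every other admissible $a$.

THEOREM 2. *Let $a$ be constant and $0<\alpha\le1$. Suppose that $\mu,\nu\in\mathcal D_L$ both satisfy*

$$|f(z)-f(z')|\le L(1+|z|+|z'|)^L|z-z'|^\alpha . \tag{2.1}$$

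*Then, for every $q<\infty$,*

$$|\mathcal E_M(\mu,\nu)|\le CM^{-\alpha},\qquad \|R_M(\mu)\|_{L^q(\mathbb Q_\nu)}\le C_qM^{-\alpha/2}.$$

*Apart from $q$, the constants depend only on $d,a,\alpha,L,\Delta$ and a bound on $|x|+|y|$. The first rate is optimal: for every $d$ and $\alpha$ there is such a drift $\mu$ with $\liminf_M M^\alpha\mathcal E_M(\mu,0)>0$ when $a=I$ and $x=y=0$.*

A drift of linear growth with a bounded second derivative satisfies (2.1) with $\alpha=1$. Under the hypotheses of Mijatović and Schneider the error is thus $O(1/M)$.

For the last theorem, let $\mathcal O\subset\mathbb R^d$ be a connected open set containing $x$ and $y$, and let $H$ be a locally bounded Borel function on $\mathcal O$. For a Borel drift with $|\mu|\le H$, the solution is killed when it leaves $\mathcal O$ or explodes. Now $\pi^\mu$ denotes the minimal transition density, that is, the increasing limit of the continuous densities obtained by killing outside relatively compact open subsets of $\mathcal O$.

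THEOREM 3. *Let $a$ be constant and $|\nu|\le H$. Suppose that $\{H(X_t)^2:0\le t\le\Delta\}$ is uniformly integrable under $\mathbb Q_\nu$. Then $R_M(\mu)\to0$ in $L^1(\mathbb Q_\nu)$, uniformly over every family of drifts $|\mu|\le H$ that is relatively compact in $L^1_{\rm loc}(\mathcal O)$.*

The integrability hypothesis cannot be omitted (see Section 4.2).

The proofs start from Girsanov's formula for bridges [compare Rogers (1985) and Delyon and Hu (2006)]. We apply it to the whole path at once. The product of the exact transition densities then becomes a conditional expectation of a single random variable, and no expansion in the drift is needed. The rate in Theorem 2 is the square of the pathwise rate. The cancellation behind it is obtained from time reversal and from Cameron–Martin shifts of the bridge.

**3. Consequences for the EM algorithm.** Let $\mathcal A=\{\mu(\cdot,\theta):\theta\in\Theta\}$ be as in Theorem 1(a), and let $\varepsilon_M$ be the supremum appearing there. Then $\varepsilon_M\to0$, and $\varepsilon_M\le CM^{-\alpha}$ in the setting of Theorem 2. We use $\theta$ as shorthand for $\mu(\cdot,\theta)$.

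PROPOSITION 4. *Suppose that $\theta_1$ maximizes $\theta\mapsto\mathbb Q_{\theta_0}[\sum_m\log\phi^\theta_\delta(U_{m-1},U_m)]$ over $\Theta$. Then $\theta_1$ maximizes the exact complete likelihood to within $2\varepsilon_M$, and*

$$\log\pi^{\theta_1}_\Delta(x,y)\ge\log\pi^{\theta_0}_\Delta(x,y)-2\varepsilon_M .$$

PROOF. The exact and Euler objectives differ by $K(\theta_0)$, which is free of $\theta$, plus a term bounded by $\varepsilon_M$. This gives the first statement. By Jensen's inequality, the gain in log-likelihood from $\theta_0$ to $\theta_1$ is at least the gain in the exact complete likelihood. □

The Euler M-step is therefore justified even when $K>0$. In particular, it is justified for diffusions that cannot be transformed to unit volatility.

**4. Applications.** We verify the hypothesis of Theorem 3 for some standard models, with $a=I$.

4.1. *Polynomial drifts.* Let $d=1$ and let $\nu$ be a polynomial, as in model B of Mijatović and Schneider (2010). By Itô's formula, the density of $\mathbb Q_\nu$ with respect to the Brownian bridge is proportional to $\exp(-\frac12\int_0^\Delta(\nu^2+\nu')(X_t)dt)$. This is bounded, so every polynomial $H$ is admissible, even when the diffusion can explode.

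In any dimension, suppose that $\nu$ is locally bounded and $z\cdot\nu(z)\le L(1+|z|^2)$. Then $\sup_t|X_t|$ has all moments for the unconditioned solution. By (D.1) and the strong Markov property, its tail under the bridge is at most a constant times the unconditioned tail. Again every polynomial $H$ is admissible. This covers multivariate double-well drifts and the stochastic Lorenz system.

4.2. *The square root process.* After transformation to unit volatility, $\mathcal O=(0,\infty)$ and $\nu(z)=b_0/z+b_1z$. We take $H(z)=C(z+1/z)$. For $b_0\ge\frac12$, the law $\mathbb Q_\nu$ has a bounded density with respect to the Bessel bridge of dimension $2b_0+1$. The marginal densities of that bridge have Gaussian tails and are $O(z^{2b_0})$ at the origin, uniformly in $t$. Theorem 3 therefore applies whenever $b_0>\frac12$. The parameters fitted by Mijatović and Schneider give $b_0\approx2.16$.

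If $b_0=\frac12$ and $b_1=0$, then $\mathbb Q_\nu[U_1^{-2}]=\infty$. The expected Euler log-likelihood is then $-\infty$, and $\mathcal E_M(\nu,\nu)=+\infty$ for every $M\ge2$.

**5. Conclusion.** For drifts of linear growth and Lipschitz, uniformly elliptic $a$, Theorem 1 determines when the Euler error vanishes and when the convergence is uniform. For constant $a$, Theorem 2 gives the exact order on the whole Hölder scale. For state-dependent $a$ we have proved no rate and have not removed the growth condition. We have also not treated parameters in $a$, for which the bridge laws are in general mutually singular.

## APPENDIX A: ESTIMATES FOR BRIDGES

Constants $C,c>0$ depend only on the structural constants, the exponents in use, a bound on $|x|+|y|$ and upper and lower bounds on $\Delta$. We use the following notation.

- $\mathbb P^\mu_w$ is the law of (1.1) started at $w$. We put $\mathbb P_w=\mathbb P^0_w$, $p=\pi^0$ and $g_t=G_{tI}$.
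- $\mathbb B=\mathbb Q_0$, and $\|\cdot\|_q$ is the norm of $L^q(\mathbb B)$.
- $(\mathcal F_s)$ is the natural filtration, $\mathcal G_M=\sigma(U_0,\dots,U_M)$ and $X^*=\sup_s|X_s|$.
- $\eta(s)$ is the last grid point not exceeding $s$.

The kernel $p$ is jointly continuous and satisfies [see Friedman (1964) and Aronson (1968)]

$$c\,g_{ct}(z-w)\le p_t(w,z)\le C\,g_{Ct}(z-w),\qquad 0<t\le\Delta. \tag{A.1}$$

On $\mathcal F_s$, $s<\Delta$, we have $d\mathbb B/d\mathbb P_x=p_{\Delta-s}(X_s,y)/p_\Delta(x,y)$. Hence

$$\mathbb B\le C(\Delta-s)^{-d/2}\,\mathbb P_x\quad\text{on }\mathcal F_s. \tag{A.2}$$

Let $\Delta/3\le s<s'$ and $\tau=\Delta-s\le2(\Delta-s')$. If $F\ge0$ depends only on the path over $[s,s']$, then

$$\mathbb B[F]\le C\int g_{C\tau}(w-y)\,\mathbb P_w[F^2]^{1/2}\,dw, \tag{A.3}$$

where on the right time is counted from $s$. Indeed, $\mathbb B[F]\le C\int\mathbb P_w[F\,p_{\Delta-s'}(X_{s'-s},y)]\,dw$. Now apply Cauchy–Schwarz and the bound $\mathbb P_w[p_{\Delta-s'}(X_{s'-s},y)^2]\le C\tau^{-d/2}p_\tau(w,y)$.

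Define

$$\Lambda^\mu_{s,s'}=\int_s^{s'}(a^{-1}\mu)(X_r)\cdot dX_r-\frac12\int_s^{s'}(\mu\cdot a^{-1}\mu)(X_r)\,dr,\qquad Z^\mu_{s,s'}=e^{\Lambda^\mu_{s,s'}}.$$

Let $\bar\Lambda^\mu_{s,s'}$ be the same expression with the integrands evaluated at $X_{\eta(r)}$. Subscripts are dropped for the interval $[0,\Delta]$. Note that $\bar\Lambda^\mu=\sum_m\log(\phi^\mu_\delta/\phi^0_\delta)(U_{m-1},U_m)$. Under linear growth, $\mathbb P^\mu_w=Z^\mu_{0,s}\mathbb P_w$ on $\mathcal F_s$ by Beneš's form of Girsanov's theorem.

LEMMA 5. *There is $\kappa>1$ such that the following hold uniformly in $\mu\in\mathcal D_L$.*

(i) *For $q<\infty$, $\|\Lambda^\mu_{s,\Delta}\|_q\le C(\Delta-s)^{1/2}$. The same holds for $\bar\Lambda^\mu_{s,\Delta}$ at grid points $s$.*

(ii) *$\|Z^\mu_{0,s}\|_\kappa\le C$ for $s\le\Delta$, and $\mathbb B[Z^\mu]\ge c$.*

(iii) *The transition density has the version*

$$\pi^\mu_\Delta(x,y)=p_\Delta(x,y)\,\mathbb B[Z^\mu]=\lim_{s\uparrow\Delta}\mathbb P_x[Z^\mu_{0,s}\,p_{\Delta-s}(X_s,y)],$$

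*which is continuous in $y$. The limit is locally uniform in $(x,y)$.*

PROOF. (i) By the Burkholder–Davis–Gundy inequality, $\Lambda^\mu_{0,\tau}$ and $\bar\Lambda^\mu_{0,\tau}$ have $L^{2q}(\mathbb P_w)$ norm at most $C\tau^{1/2}(1+|w|)^2$. Cut $[s,\Delta]$ into blocks by repeatedly halving the remaining time. Apply (A.2) to blocks starting before $\Delta/3$ and (A.3) to the others, and sum the geometric series. This also defines $\Lambda^\mu_{s,\Delta}$ under $\mathbb B$ as a limit in $L^q$.

For $\bar\Lambda^\mu$, pass from $n$ remaining steps to $\lceil n/2\rceil$ until one step is left. That step is bounded directly, since $U_{M-1}$ has density at most $Cp_\delta(\cdot,y)$.

(ii) Write $\Lambda^\mu_{0,\tau}=N_\tau-\frac12\langle N\rangle_\tau$, where $\langle N\rangle_\tau\le C\tau(1+X^{*2})$. For small $\epsilon$, the mean of $e^{\epsilon X^{*2}}$ is at most $2e^{C\epsilon|w|^2}$ under both $\mathbb P_w$ and $\mathbb P^\mu_w$, by Gronwall's lemma. Cauchy–Schwarz against an exponential supermartingale gives

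$$\mathbb P_w[(Z^\mu_{0,\tau})^q]\le\mathbb P_w[e^{2q^2\langle N\rangle_\tau}]^{1/2}\le Ce^{Cq^2\tau(1+|w|^2)}\qquad\text{if }q\ge1,\ q^2\tau\le c,$$

$$\mathbb P_x[(Z^\mu_{0,s})^{1+\epsilon}]=\mathbb P^\mu_x[(Z^\mu_{0,s})^{\epsilon}]\le\mathbb P^\mu_x[e^{2\epsilon\langle N\rangle_s}]^{1/2}\le C\qquad\text{for small }\epsilon .$$

Fix $q$ and put $\tau_j=2^{-j}\tau_0$ and $q_j=q(j+1)(j+2)$ for $j\ge0$. Take $\tau_0$ so small that all $q_j^2\tau_j$ are small. By (A.3), the factor of $Z^\mu$ belonging to $[\Delta-\tau_j,\Delta-\tau_{j+1}]$ has $q_j$th moment at most $C$ under $\mathbb B$. Since $\sum_j1/q_j=1/q$, Hölder's inequality gives $\|Z^\mu_{\Delta-\tau_0,\Delta}\|_q\le C$.

By (A.2), $Z^\mu_{0,\Delta-\tau_0}$ is bounded in $L^{1+\epsilon}(\mathbb B)$. Choosing $q$ large proves the upper bound for $s=\Delta$. For other $s$, switch the drift off after time $s$. The lower bound follows from (i) and Jensen's inequality.

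(iii) The expression under the limit equals $p_\Delta(x,y)\mathbb B[Z^\mu_{0,s}]$ and is continuous in $y$. By (i), (ii) and the inequality

$$|e^u-e^v|\le|u-v|(e^u+e^v), \tag{A.4}$$

we have $\|Z^\mu-Z^\mu_{0,s}\|_1\le C(\Delta-s)^{1/2}$. This gives locally uniform convergence. The integral of the same expression against a test function $f(y)$ is $\mathbb P_x[Z^\mu_{0,s}f(X_\Delta)]$, which tends to $\mathbb P_x^\mu[f(X_\Delta)]$. □

Under $\mathbb B$ and given $\mathcal G_M$, the $M$ pieces of the path are independent bridges. Applying (iii) to each piece gives

$$\mathbb B[Z^\mu_{t_{m-1},t_m}\mid\mathcal G_M]=\frac{\pi^\mu_\delta}{p_\delta}(U_{m-1},U_m),\qquad D^\nu:=\frac{d\mathbb Q_\nu}{d\mathbb B}=\frac{Z^\nu}{\mathbb B[Z^\nu]} . \tag{A.5}$$

Consequently,

$$R_M(\mu)=R_M(0)+Y^\mu_M-\bar\Lambda^\mu,\qquad Y^\mu_M:=\log\mathbb B[Z^\mu\mid\mathcal G_M]. \tag{A.6}$$

The variables $Y^\mu_M$ are bounded in every $L^q(\mathbb B)$, because $Y_M^\mu\ge\mathbb B[\Lambda^\mu\mid\mathcal G_M]$ and $\mathbb B[e^{Y^\mu_M}]\le C$. Since $\|D^\nu\|_\kappa\le C$, bounds that hold in every $L^q(\mathbb B)$ carry over to every $L^q(\mathbb Q_\nu)$.

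## APPENDIX B: PROOF OF THEOREM 1

We begin with an observation. If $f_n\to f$ in $L^2_{\rm loc}$ with a common polynomial bound, and $M=M_n\to\infty$, then

$$\mathbb P_x\Big[\int_0^\Delta|f_n(X_{\eta(s)})-f(X_s)|^2+|f_n(X_s)-f(X_s)|^2\,ds\Big]\to0. \tag{B.1}$$

This is clear if $f_n=f$ is continuous with compact support. The general case follows by approximation. Indeed, the times $s\le\epsilon$ contribute $O(\epsilon)$. For $s>\epsilon\ge2\delta$, the densities of $X_s$ and $X_{\eta(s)}$ lie below a fixed multiple of one Gaussian density.

CLAIM 1. *Let $\mu_n\to\mu$ in $L^1_{\rm loc}$, all in $\mathcal D_L$, and let $M_n\to\infty$. Then $\Lambda^{\mu_n}$, $\bar\Lambda^{\mu_n}$ and $Y^{\mu_n}_{M_n}$ converge to $\Lambda^\mu$ in every $L^q(\mathbb B)$.*

All three sequences are bounded in every $L^q$, so convergence in probability suffices. For the first two, Lemma 5(i) lets us discard a short final interval, and (A.2) then lets us work under $\mathbb P_x$. There the assertion follows from (B.1) and Itô's isometry. By Lemma 5(ii), it follows that $Z^{\mu_n}\to Z^\mu$ in $L^1(\mathbb B)$.

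Next, $\mathbb B[F\mid\mathcal G_M]\to F$ in $L^1$ for every integrable $F$. This holds for bounded continuous functions of finitely many coordinates, and these are dense. Hence $\mathbb B[Z^{\mu_n}\mid\mathcal G_{M_n}]\to Z^\mu>0$ in $L^1$, which proves Claim 1.

It remains to analyze $R_M(0)$. Put $\rho_\delta=\log(p_\delta/\phi^0_\delta)$ and $\gamma_\delta(w)=\delta^{-1}\int(\rho_\delta p_\delta)(w,z)\,dz$.

CLAIM 2. *For $q\ge2$,*

$$\big(|\rho_\delta|^q(p_\delta+\phi^0_\delta)\big)(w,z)\le C\delta\,g_{C\delta}(z-w). \tag{B.2}$$

*Moreover, $0\le\gamma_\delta\le C$, and $\gamma_\delta(w)\to\gamma(w)$ wherever $a$ is differentiable.*

Fix $w$ and put $\epsilon=\sqrt\delta$. We rescale by setting $A(v)=a(w+\epsilon v)$, $\tilde p_t(v)=\epsilon^dp_{\delta t}(w,w+\epsilon v)$ and $\Gamma_t=G_{ta(w)}$. Itô's formula, applied to $G_{(t-s)A(z)}(z-\cdot)$ along the rescaled diffusion, gives the classical parametrix identity

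$$\tilde p_t(z)=G_{tA(z)}(z)+\frac12\int_0^t\!\!\int\tilde p_s(v)\,(A(v)-A(z)):\nabla^2G_{(t-s)A(z)}(z-v)\,dv\,ds .$$

We have $|A(v)-A(z)|\le C\epsilon|v-z|$, and $|\nabla^jG_{tA(z)}-\nabla^j\Gamma_t|\le C\epsilon|z|t^{-j/2}g_{Ct}$ for $j=0,2$. With (A.1), the identity yields $|\tilde p_t-\Gamma_t|\le C\epsilon g_{Ct}$ for $t\le1$. Inserting this back, and expanding the first term in the covariance, gives

$$|\tilde p_1-\Gamma_1-J|\le C\epsilon^2g_C,$$

where

$$J(z)=\frac12(A(z)-A(0)):\nabla^2\Gamma_1(z)+\frac12\int_0^1\!\!\int\Gamma_s(v)(A(v)-A(z)):\nabla^2\Gamma_{1-s}(z-v)\,dv\,ds.$$

As a function of $v$, the ratio $\Gamma_s(v)\Gamma_{1-s}(z-v)/\Gamma_1(z)$ is the normal density with mean $sz$ and covariance $s(1-s)a(w)$. It follows that $|J(z)|\le C\epsilon(1+|z|)^3\Gamma_1(z)$. Distinguishing whether or not $|\tilde p_1-\Gamma_1|\le2|J|$, we obtain

$$\big(\sqrt{\tilde p_1}-\sqrt{\Gamma_1}\big)^2\le4J^2/\Gamma_1+2|\tilde p_1-\Gamma_1-J|\le C\epsilon^2g_C .$$

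Let $\rho=\log(\tilde p_1/\Gamma_1)$. Then $|\rho(z)|\le C(1+|z|^2)$ by (A.1). Also $|\rho|^q(1+e^\rho)\le C(1+|\rho|)^q(e^{\rho/2}-1)^2$. These bounds give (B.2).

Since both densities have mass one,

$$\gamma_\delta(w)=\epsilon^{-2}\int(\rho-1+e^{-\rho})\,\tilde p_1,\qquad 0\le\rho-1+e^{-\rho}\le\tfrac12\rho^2(1+e^{-\rho}). \tag{B.3}$$

So $0\le\gamma_\delta\le C$, and by (B.2) we may pass to the limit under this integral. Suppose that $a$ is differentiable at $w$, and put $\ell(v)=\sum_lv_l\partial_la(w)$. Then $J/\epsilon$ tends to

$$J_0(z)=\frac12\int_0^1\!\Big(\int\Gamma_s(v)\,\ell(v):\nabla^2\Gamma_{1-s}(z-v)\,dv\Big)ds=-\frac14\sum T_{ijk}(w)\,\partial_{ijk}\Gamma_1(z).$$

Here we used $\Gamma_s*\Gamma_{1-s}=\Gamma_1$ and $v\Gamma_s(v)=-s\,a(w)\nabla\Gamma_s(v)$. Thus $\rho/\epsilon\to J_0/\Gamma_1$ and $\gamma_\delta(w)\to\frac12\int J_0^2/\Gamma_1$. The covariance formula for third Hermite polynomials contributes a factor $3!$, and $\frac12\cdot\frac1{16}\cdot6=\frac3{16}$. The limit is therefore $\gamma(w)$, which proves Claim 2.

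CLAIM 3. *$R_M(0)\to\int_0^\Delta\gamma(X_t)\,dt$ weakly in $L^q(\mathbb B)$ for $2\le q<\infty$.*

Put $\rho_m=\rho_\delta(U_{m-1},U_m)$. Under $\mathbb P_w$, its conditional mean is $\delta\gamma_\delta(U_{m-1})$ and its conditional moments of order $q\ge2$ are at most $C\delta$. By Rosenthal's inequality, a sum of the $\rho_m$ over a time span $\tau$ has $L^q(\mathbb P_w)$ norm at most $C\tau^{1/q}$. For the last step, (B.2) gives $\mathbb B[|\rho_M|^q]\le C\delta$. The block argument of Lemma 5(i) now yields

$$\Big\|\sum_{t_m>s}\rho_m\Big\|_q\le C(\Delta-\eta(s))^{1/(2q)}.$$

By this bound and (A.2), it suffices to show that $\sum_{t_m\le s}\rho_m\to\int_0^s\gamma(X_t)dt$ weakly in $L^2(\mathbb P_x)$ for $s<\Delta$.

The sum of the conditional means converges to this limit by Claim 2 and (B.1). The remaining martingale part $N_M$ is bounded in $L^2$. We show that it is asymptotically orthogonal to $X$, as in the stable limit theory of Jacod (1997). Both $p_\delta(w,\cdot)$ and $\phi^0_\delta(w,\cdot)$ have mean $w$. So (B.2) and the inequality in (B.3) give

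$$\Big|\int(z-w)\rho_\delta p_\delta\,dz\Big|=\Big|\int(z-w)(\rho_\delta-1+e^{-\rho_\delta})p_\delta\,dz\Big|\le C\delta^{3/2}.$$

Let $\Psi$ be bounded, continuous and adapted. Then $\mathbb P_x[N_M\int\Psi_{\eta(r)}\cdot dX_r]=O(\delta^{1/2})$, and hence $\mathbb P_x[N_M\int\Psi\cdot dX]\to0$. By martingale representation, such integrals and the constants span a dense subspace of $L^2(\mathbb P_x)$. Thus $N_M\to0$ weakly, which proves Claim 3.

*Proof of* (a). By compactness, it is enough to consider sequences $\mu_n\to\mu$ and $\nu_n\to\nu$ in $L^1_{\rm loc}$, with $M_n\to\infty$. Claim 1 and (A.6) give $R_{M_n}(\mu_n)-R_{M_n}(0)\to0$ in every $L^q(\mathbb B)$. Claim 1 and Lemma 5(ii) give $D^{\nu_n}\to D^\nu$ strongly in $L^{\kappa_1}(\mathbb B)$ for $1<\kappa_1<\kappa$. With Claim 3, we conclude that $\mathcal E_{M_n}(\mu_n,\nu_n)$ and $K(\nu_n)$ both tend to $K(\nu)$.

*Proof of* (b). Choose $\mu_n\in\mathcal A$ with no subsequence convergent in $L^1_{\rm loc}$. Passing to a subsequence, we may assume that $\mu_n\to\mu$ and $\mu_n\cdot a^{-1}\mu_n\to\mu\cdot a^{-1}\mu+e$, weakly* in $L^\infty$ on bounded sets. Here $\mu\in\mathcal D_L$ and $0\le e\le C(1+|z|^2)$. The function $e$ is not almost everywhere zero, since otherwise the convergence would be strong. We may also assume that $\mu_n(x)$ converges, and we define $\mu(x)$ to be its limit.

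We first show that $\pi^{\mu_n}_\delta\to\pi^\mu_\delta$ pointwise [compare Stroock and Varadhan (1979), Chapter 11]. For $f\in C_c^\infty$, put $\varphi_n=(\mu_n-\mu)\cdot\nabla f$. Then $\int p_t(\cdot,z)\varphi_n(z)dz\to0$ pointwise and boundedly. Expanding the square shows that $\int_r^{r'}\varphi_n(X_u)du\to0$ in $L^2(\mathbb P_w)$, and hence in every $L^q(\mathbb P_w)$.

The densities $Z^{\mu_n}_{0,s}$ are bounded in $L^\kappa(\mathbb P_w)$. By the preceding limit, each weak limit point is the density of a solution of the martingale problem with drift $\mu$. Uniqueness gives $Z^{\mu_n}_{0,s}\to Z^\mu_{0,s}$ weakly. The uniform approximation in Lemma 5(iii) then gives $\pi^{\mu_n}_\delta\to\pi^\mu_\delta$.

For fixed $M$, the moment bounds now give $\mathbb Q_\nu[Y_M^{\mu_n}]\to\mathbb Q_\nu[Y_M^\mu]$. The variables $U_1,\dots,U_{M-1}$ have densities, so the weak* limits can be inserted in $\mathbb Q_\nu[\bar\Lambda^{\mu_n}]$. This yields

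$$\lim_n\mathcal E_M(\mu_n,\nu)=\mathcal E_M(\mu,\nu)+\frac\delta2\sum_{m=1}^{M-1}\mathbb Q_\nu[e(U_m)].$$

By (a), (A.2) and (B.1), the right side tends to $K(\nu)+\frac12\mathbb Q_\nu[\int_0^\Delta e(X_t)dt]$ as $M\to\infty$. The last term is positive because $\mathbb Q_\nu$ has positive marginal densities.

*Proof of* (c). Clearly $K\ge0$, and $K=0$ if $a$ is constant. Conversely, if $K(\nu)=0$, then $T=0$ almost everywhere. Put $b=a^{-1}$. For a fixed vector $v$ and $\xi=b(z)v$,

$$\sum T_{ijk}(z)\xi_i\xi_j\xi_k=-v\cdot(\partial_vb)(z)\,v.$$

As $b$ is Lipschitz, $t\mapsto v\cdot b(z+tv)v$ is therefore constant for all $z$ and $v$. Given $z'$, put $v_t=v+(z-z')/t$, so that $z'+tv_t=z+tv$. Then

$$v\cdot b(z)v=v\cdot b(z+tv)v,\qquad v_t\cdot b(z')v_t=v_t\cdot b(z+tv)v_t .$$

Since $b$ is bounded, letting $t\to\infty$ gives $v\cdot b(z)v=v\cdot b(z')v$. Hence $a$ is constant. □

## APPENDIX C: PROOF OF THEOREM 2

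After a linear change of variables, $a=I$. Then $R_M(0)=0$ and $\mathbb B$ is the Brownian bridge. Since $R_M(\mu)$ is bounded in every $L^q$, we may assume that $\delta$ is small. Write $\mathbb Q=\mathbb Q_\nu$, $D=D^\nu$ and $I_m=[t_{m-1},t_m]$, and let $P_r$ denote convolution with $g_r$.

Under $\mathbb B$ we have $dX_s=u^0_sds+dB_s$, where $B$ is a Brownian motion and $u^0_s=(y-X_s)/(\Delta-s)$. Since $\|u_s^0\|_q\le C\sqrt q\,(\Delta-s)^{-1/2}$, every adapted $\Psi$ and every Borel set of times $J$ satisfy

$$\Big\|\int_J\Psi\cdot dX\Big\|_q\le C\sqrt{q|J|}\,\sup_s\|\Psi_s\|_{2q},\qquad q\ge2, \tag{C.1}$$

with $C$ independent of $q$. One consequence concerns deterministic Lipschitz paths $h$. With $\|h\|=\sup|h|+\int|h'|$, (C.1) and (2.1) give

$$\|\Lambda^\nu(X+h)-\Lambda^\nu(X)\|_q\le C\|h\|^\alpha(1+\|h\|)^C. \tag{C.2}$$

Put $F=(\mu,-\frac12|\mu|^2)$ and $\tilde X_s=(X_s,s)$. The function $F$ satisfies (2.1) with a larger $L$, so

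$$|\nabla^jP_rF(z)|\le Cr^{(\alpha-j)/2}(1+|z|)^C,\qquad j\ge1,\ r\le\Delta. \tag{C.3}$$

Define

$$\xi_m=\int_{I_m}(F(X_s)-F(U_{m-1}))\cdot d\tilde X_s,\qquad S=\sum_m\xi_m,\qquad r_m=\log\mathbb B[e^{\xi_m}\mid\mathcal G_M].$$

By (A.5), $R_M(\mu)=\sum_mr_m$. By (C.1), $\|\xi_m\|_q\le C_q\delta^{(1+\alpha)/2}$ and $\|S\|_q\le C_q\delta^{\alpha/2}$. Linear growth and (C.1) also give $\|\xi_m\|_q\le Cq\sqrt\delta$ with $C$ independent of $q$. So for each fixed $q$ we have $\|e^{|\xi_m|}\|_q\le2$ when $\delta$ is small. Jensen's inequality and Taylor's formula now give, in every $L^q$,

$$0\le r_m-\mathbb B[\xi_m\mid\mathcal G_M]=\tfrac12\operatorname{Var}_{\mathbb B}(\xi_m\mid\mathcal G_M)+O(\delta^{3(1+\alpha)/2}). \tag{C.4}$$

Thus $R_M(\mu)=\mathbb B[S\mid\mathcal G_M]+O(\delta^\alpha)$ in every $L^q$. This proves the second bound of the theorem.

Let $\xi'_m$ and $r'_m$ be the same quantities for $\nu$. By conditional independence,

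$$\mathbb Q[\xi_m\mid\mathcal G_M]-\mathbb B[\xi_m\mid\mathcal G_M]=\mathbb B[\xi_m(e^{\xi_m'-r_m'}-1)\mid\mathcal G_M]=O(\delta^{1+\alpha})$$

in every $L^q$. Hence $\mathcal E_M(\mu,\nu)=\mathbb Q[S]+O(\delta^\alpha)$. Split $S=S_1+S_2$, where

$$S_1=\int_0^\Delta(F-P_{s-\eta(s)}F)(X_s)\cdot d\tilde X_s,\qquad S_2=\int_0^\Delta\big(P_{s-\eta(s)}F(X_s)-F(X_{\eta(s)})\big)\cdot d\tilde X_s.$$

Then

$$\mathbb Q[S]=\mathbb B[S]+\mathbb Q[S_2]-\mathbb B[S_2]+\mathbb B[(D-1)S_1].$$

Claims 4, 6 and 7 below bound these four terms by $C\delta^\alpha$. Claim 6 is used twice, the second time with $\nu=0$.

CLAIM 4. $|\mathbb B[S]|\le C\delta^{(1+\alpha)/2}$.

Since $u^0$ is a martingale on $[0,\Delta)$, we have $\mathbb B[S]=\int_0^\Delta(\psi(s)-\psi(\eta(s)))ds$ with $\psi(t)=\mathbb B[F(X_t)\cdot(u^0_t,1)]$. The variable $X_t$ is normal with mean $z_t=x+t(y-x)/\Delta$ and covariance $v_tI$, where $v_t=t(\Delta-t)/\Delta$. Gaussian integration by parts gives

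$$\psi(t)=\frac{y-x}\Delta\cdot P_{v_t}\mu(z_t)-\frac t\Delta\operatorname{div}P_{v_t}\mu(z_t)-\frac12P_{v_t}|\mu|^2(z_t). \tag{C.5}$$

By (C.3), $|\psi(t)|\le Cv_t^{(\alpha-1)/2}$ and $|\psi''(t)|\le Cv_t^{(\alpha-5)/2}$ for $0<t<\Delta$. Also $|\psi(0)|\le C$. The first and last steps therefore contribute $O(\delta^{(1+\alpha)/2})$. By the trapezoidal rule, the other steps contribute

$$\frac\delta2\big(\psi(\Delta-\delta)-\psi(\delta)\big)+O\Big(\delta^3\sum_{m\ge1}(m\delta)^{(\alpha-5)/2}\Big)=O(\delta^{(1+\alpha)/2}).$$

This proves Claim 4.

The next claim says that $\mathbb Q$ is close to $\mathbb B$ near the two endpoints. It is what prevents a logarithmic loss when $\alpha=1$. Let $\mathcal W_\tau=\sigma(X_s:\min(s,\Delta-s)\le\tau)$, and fix $1<\kappa_1<\min(\kappa,2)$.

CLAIM 5. $\|\mathbb B[D\mid\mathcal W_\tau]-1\|_{\kappa_1}\le C\tau^{\alpha/2}$.

We may assume that $\tau\le\Delta/4$. On $[\tau,\Delta-\tau]$ write $X=X'+h$, where $h$ is affine with end values $X_\tau-x$ and $X_{\Delta-\tau}-y$. Then $X'$ is a Brownian bridge from $x$ to $y$ that is independent of $\mathcal W_\tau$, and $\|h\|=O(\tau^{1/2})$ in every $L^q$.

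Apply (C.2) conditionally on $\mathcal W_\tau$, and apply (C.1) on the two end intervals. This gives $\|\Lambda^\nu(X)-\Lambda^\nu_{\tau,\Delta-\tau}(X')\|_q\le C\tau^{\alpha/2}$. By (A.4) and Lemma 5(ii), $Z^\nu$ lies within $C\tau^{\alpha/2}$, in $L^{\kappa_1}$, of a variable independent of $\mathcal W_\tau$. Claim 5 follows.

CLAIM 6. $|\mathbb Q[S_2]|\le C\delta^{(1+\alpha)/2}$.

We use forward and backward decompositions, in the spirit of Lyons and Zheng (1988). They come from the following result of Föllmer (1986) [see also Lehec (2013)], applied to the Brownian motion $B$. If $\mathbb Q'$ has finite entropy relative to $\mathbb B$, there is an adapted $\beta$ such that $B-\int\beta\,ds$ is a $\mathbb Q'$-Brownian motion. Moreover, $\frac12\mathbb Q'[\int_0^s|\beta|^2]$ equals the relative entropy on $\mathcal F_s$.

Under $\mathbb Q$, the path thus has drift $u=u^0+\beta$. The reversed Brownian bridge is again a Brownian bridge, so the reversed path has drift $\hat u=\hat u^0+\hat\beta$. We index it by the original time, so that $\hat u^0_s=(x-X_s)/s$. Claim 5 and the inequality $t\log t-t+1\le C|t-1|^{\kappa_1}$ give

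$$\mathbb Q\Big[\int_0^\tau|\beta|^2+\int_{\Delta-\tau}^\Delta|\hat\beta|^2\Big]\le C\tau^{\alpha/2}. \tag{C.6}$$

Put $V=\int_0^\Delta|\beta|^2$. Then $\log D=N+V/2$, where $N$ is the terminal value of a $\mathbb Q$-martingale with bracket $V$. For small $\epsilon>0$, Cauchy–Schwarz gives

$$\mathbb Q[e^{\epsilon(1-\epsilon)V/4}]\le\mathbb Q[D^\epsilon]^{1/2}\,\mathbb Q[e^{-\epsilon N-\epsilon^2V/2}]^{1/2}\le C.$$

So all moments of $V$ are bounded, and the same holds for $\int_0^\Delta|\hat\beta|^2$.

Let $t=\eta(s)$. Itô's formula for the reversed path shows that

$$F(X_t)-P_{s-t}F(X_s)-\int_t^s\nabla P_{r-t}F(X_r)\,\hat u_r\,dr$$

has conditional mean zero given $\sigma(X_r:r\ge s)$. For almost every $s$, the drift $u_s$ is the $L^1$ limit of $\epsilon^{-1}\mathbb Q[X_{s+\epsilon}-X_s\mid\mathcal F_s]$. Since $\mathbb Q$ is Markov, $u_s$ is a function of $X_s$. With $\Xi=(1+X^*)^C$, (C.3) therefore gives

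$$\begin{aligned}|\mathbb Q[S_2]|&\le C\sum_m\mathbb Q\Big[\Xi\int_{I_m}(1+|u_s|)\,ds\int_{I_m}(r-t_{m-1})^{(\alpha-1)/2}|\hat u_r|\,dr\Big]\\&\le C\delta^{(1+\alpha)/2}\sum_m\mathbb Q\big[\Xi\,(A_m+V_m)(\hat A_m+\hat V_m)\big].\end{aligned}$$

Here $V_m^2=\int_{I_m}|\beta|^2$ and $\hat V_m^2=\int_{I_m}|\hat\beta|^2$, while

$$A_m=\delta^{-1/2}\int_{I_m}(1+|u^0_s|)\,ds,\qquad\hat A_m=\delta^{-\alpha/2}\int_{I_m}(r-t_{m-1})^{(\alpha-1)/2}|\hat u^0_r|\,dr .$$

We have $\|A_m\|_q\le C(M-m+1)^{-1/2}$ and $\|\hat A_m\|_q\le Cm^{-1/2}$. So the terms $A_m\hat A_m$ have a bounded sum. The terms $V_m\hat V_m$ have a bounded sum by Cauchy–Schwarz and the moment bounds above.

For the mixed terms, apply Cauchy–Schwarz on each range $2^j\le m<2^{j+1}$ and use (C.6):

$$\sum_m\mathbb Q[\Xi\hat A_mV_m]\le C\sum_mm^{-1/2}\mathbb Q[V_m^2]^{1/2}\le C\sum_{2^j\le M}(2^j\delta)^{\alpha/4}\le C.$$

The terms $A_m\hat V_m$ are symmetric. This proves Claim 6.

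CLAIM 7. $|\mathbb B[(D-1)S_1]|\le C\delta^\alpha$.

Divide time into the sets $J_\tau=\{s:\tau/2<\min(s,\Delta-s)\le\tau\}$, where $\tau=2^{-j}\Delta$ and $j\ge1$. Let $C_0$ be a large constant. By (C.1), the sets with $\tau<C_0\delta$ together contribute $O(\delta^{(1+\alpha)/2})$.

Fix $\tau\ge C_0\delta$. Choose a function $\chi$ with $0\le\chi\le1$ and $|\chi'|\le C/\tau$. We require that $\chi=1$ on $J_\tau$ and that $\chi$ vanishes unless $\tau/4\le\min(s,\Delta-s)\le2\tau$. For $\zeta\in\mathbb R^d$ put

$$\Phi_\zeta(X)=\int_{J_\tau}g_{s-\eta(s)}(\zeta)\,\big(F(X_s+\zeta)-F(X_s)\big)\cdot d\tilde X_s .$$

Since $\sup_{r\le\delta}g_r(\zeta)\le C|\zeta|^{-d}e^{-|\zeta|^2/(4\delta)}$, (C.1) gives

$$\|\Phi_\zeta\|_q\le C\tau^{1/2}|\zeta|^{\alpha-d}(1+|\zeta|)^Ce^{-|\zeta|^2/(4\delta)}.$$

By the symmetry of $g_r$ and the stochastic Fubini theorem, the part of $S_1$ over $J_\tau$ equals

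$$\frac12\int\big(\Phi_\zeta(X-\zeta\chi)-\Phi_\zeta(X)\big)\,d\zeta.$$

Let $E_\zeta=\exp(-\int\chi'\zeta\cdot dX-\frac12|\zeta|^2\int\chi'^2)$. The Cameron–Martin formula gives

$$\mathbb B\big[(D-1)(\Phi_\zeta(X-\zeta\chi)-\Phi_\zeta)\big]=\mathbb B\big[(D(X+\zeta\chi)-D)E_\zeta\Phi_\zeta\big]+\mathbb B\big[(D-1)(E_\zeta-1)\Phi_\zeta\big]. \tag{C.7}$$

The variable $\int\chi'\zeta\cdot dX$ is centered normal with variance at most $C|\zeta|^2/\tau$. Hence

$$\|E_\zeta\|_q\le e^{C|\zeta|^2/\tau},\qquad\|E_\zeta-1\|_q\le C|\zeta|\tau^{-1/2}e^{C|\zeta|^2/\tau}.$$

The Cameron–Martin formula and Hölder's inequality bound $D(X+\zeta\chi)$ by $Ce^{C|\zeta|^2/\tau}$ in $L^{\kappa_2}$, for $\kappa_1<\kappa_2<\kappa$. With (C.2) and (A.4), this gives

$$\|D(X+\zeta\chi)-D\|_{\kappa_1}\le C|\zeta|^\alpha e^{C|\zeta|^2/\tau}.$$

In the last term of (C.7), the factor $(E_\zeta-1)\Phi_\zeta$ is $\mathcal W_{2\tau}$-measurable, so Claim 5 applies. Altogether, (C.7) is bounded in absolute value by

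$$C\big(\tau^{1/2}|\zeta|^\alpha+\tau^{\alpha/2}|\zeta|\big)|\zeta|^{\alpha-d}\exp\Big(\frac{C|\zeta|^2}\tau-\frac{|\zeta|^2}{4\delta}\Big),$$

with $C$ independent of $C_0$. For large $C_0$, the integral over $\zeta$ is at most $C\tau^{\alpha/2}\delta^\alpha$. Summing over $\tau$ proves Claim 7, and with it the upper bounds.

*Optimality.* Driftless coordinates may be added freely, so let $d=1$, $\nu=0$ and $x=y=0$. Then

$$\mathcal E_M(\mu,0)=\mathbb B[S]+\sum_m\mathbb B\big[r_m-\mathbb B[\xi_m\mid\mathcal G_M]\big],$$

and every summand is nonnegative.

For $\alpha=1$ take $\mu(z)=-z$. By (C.5), $\psi(t)=t/\Delta-v_t/2$. Hence $\mathcal E_M\ge\mathbb B[S]=\delta/2-\delta^2/12$.

For $\alpha<1$ take the bounded $\alpha$-Hölder function $\mu(z)=\sum_{n\ge0}2^{-n\alpha}\cos(2^nz)$. By (C.4) and Claim 4, it suffices to prove

$$\mathbb B[\operatorname{Var}(\xi_m\mid\mathcal G_M)]\ge c\,\delta^{1+\alpha}\qquad\text{for }I_m\subset[\Delta/3,2\Delta/3].$$

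Up to a $\mathcal G_M$-measurable term and an error $O(\delta^{1+\alpha/2})$ in $L^2$, the variable $\xi_m$ equals $\int_{I_m}\mu(X)dX$. The pair $(U_{m-1},(U_m-U_{m-1})/\sqrt\delta)$ has density at least $c$ on $[0,2\pi]\times[-1,1]$.

Let $X^z$ be a Brownian bridge from $0$ to $z$ on $[0,1]$. Parseval's identity in the starting point $U_{m-1}$ bounds the mean conditional variance of $\int_{I_m}\mu(X)dX$ from below by

$$c\,\delta\sum_n4^{-n\alpha}\int_{-1}^1\mathcal V(2^n\sqrt\delta,z)\,dz,\qquad \mathcal V(\omega,z)=\operatorname{Var}\int_0^1e^{i\omega X^z_s}dX^z_s .$$

By Itô's formula, $\mathcal V(\omega,z)=\frac{\omega^2}4\operatorname{Var}\int_0^1e^{i\omega X^z_s}ds$. This is continuous, and it is positive for $\omega>0$ because the bridge has full support. The single term with $1\le2^n\sqrt\delta<2$ gives the required bound. □

## APPENDIX D: PROOF OF THEOREM 3

Again we take $a=I$. Exhaust $\mathcal O$ by bounded open sets $\mathcal O_n\ni x,y$ with $\overline{\mathcal O}_n\subset\mathcal O_{n+1}$. Let $A_n$ be the event that the path stays in $\mathcal O_n$. On $A_n$, define $\Lambda^\mu$ and $Z^\mu$ by means of the bounded drift $\mu1_{\mathcal O_n}$. Put $Z^\mu=0$ outside $\bigcup_nA_n$.

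The proof of Lemma 5(iii), with the indicator of survival inserted, shows that the density killed outside $\mathcal O_n$ is $g_\Delta(y-x)\mathbb B[Z^\mu;A_n]$. By monotone convergence, $\pi^\mu_\Delta(x,y)=g_\Delta(y-x)\mathbb B[Z^\mu]$. This is positive because $\mathcal O$ is connected, and it is finite by Claim 8. Hence (A.5) holds and $R_M(\mu)=Y_M^\mu-\bar\Lambda^\mu$. Below, $\mathbb Q=\mathbb Q_\nu$, and constants may also depend on $\mathcal O$, $H$, $\nu$, $x$ and $y$, but not on $\mu$.

CLAIM 8. *For $z\in\mathcal O$ and $t\le\Delta$,*

$$\pi^\mu_t(z,y)\le C\big(1+g_{Ct}(z-y)\big). \tag{D.1}$$

Choose $r$ such that the closed ball of radius $3r$ about $y$ lies in $\mathcal O$. Consider the successive passages of the path. Each starts on hitting the closed ball of radius $2r$ and ends on leaving the ball of radius $3r$. During a passage the drift is bounded, so the upper bound in (A.1) applies [Aronson (1968)].

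A passage that starts at time zero contributes at most $Cg_{Ct}(z-\cdot)$ to the density at time $t$. Any other passage starts on the sphere of radius $2r$ and contributes at most $C$ on the ball of radius $r$. It also lasts longer than $\Delta$ with conditional probability at least $c$, so the expected number of passages begun before $t$ is bounded.

This bounds each killed density almost everywhere near $y$, and hence at $y$ by continuity. Claim 8 follows. In particular, $\mathbb B[Z^\mu]\le C$.

CLAIM 9. *$R_M(\mu)\to0$ in $\mathbb Q$-probability, uniformly over the family.*

Fix $n$ and put $\mu'=\mu1_{\mathcal O_{n+1}}$. Let $E\in\mathcal G_M$ be the event that all $U_m$ lie in $\mathcal O_n$, and let $\tau$ be the exit time from $\mathcal O_{n+1}$. By the strong Markov property and (D.1),

$$\mathbb B[Z^\mu;E\setminus A_{n+1}]\le C\,\mathbb P_x^{\mu'}\big[\pi^\mu_{\Delta-\tau}(X_\tau,y);\ \tau<\Delta,\ X_{\eta(\tau)}\in\mathcal O_n\big]\le C_n\,\mathbb P_x^{\mu'}\big(\tau<\Delta,\ X_{\eta(\tau)}\in\mathcal O_n\big).$$

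The last event requires a displacement of fixed size within time $\delta$. Since $\mu'$ is bounded, its probability tends to zero uniformly in $\mu$. Also $\mathbb B[Z^{\mu'};E\setminus A_{n+1}]\to0$ by Lemma 5(ii). As $Z^\mu=Z^{\mu'}$ on $A_{n+1}$, we obtain

$$1_E\big(e^{Y^\mu_M}-e^{Y^{\mu'}_M}\big)\to0\quad\text{in }L^1(\mathbb B).$$

The variables $Y_M^{\mu'}$ are bounded in $L^1(\mathbb B)$, and $\bar\Lambda^\mu=\bar\Lambda^{\mu'}$ on $E$. Theorem 1(a), applied to the drifts $\mu'$, now shows that $1_ER_M(\mu)\to0$ in $\mathbb B$-probability, uniformly over the family. Claim 9 follows because $E\supset A_n$, $\mathbb Q\ll\mathbb B$ and $\mathbb Q(A_n)\to1$.

CLAIM 10. *The variables $\Lambda^\mu$, $\bar\Lambda^\mu$ and $Y^\mu_M$, for $|\mu|\le H$ and $M\ge2$, are uniformly integrable under $\mathbb Q$.*

Let $\mathbb Q'$ have finite entropy $h$ relative to $\mathbb B$. Its Föllmer drift satisfies $\mathbb Q'[\int|\beta|^2]=2h$. The entropy inequality and the Gaussian tails of $u^0_s$ give $\mathbb Q'[|u^0_s|^2]\le C(1+h)/(\Delta-s)$. Hence, for adapted $\Psi$,

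$$\Big\|\int\Psi\cdot dX\Big\|_{L^1(\mathbb Q')}\le C(1+h)^{1/2}\sup_s\|\Psi_s\|_{L^2(\mathbb Q')},\qquad\Big\|\int\Psi\cdot dX\Big\|_{L^2(\mathbb Q')}\le C(1+h)^{1/2}\|\Psi\|_\infty. \tag{D.2}$$

Take $\mathbb Q'=\mathbb Q(\cdot\mid A_n)$. Its entropy $h_n$ is finite by Lemma 5(ii), and $\mathbb Q'\le2\mathbb Q$ for large $n$. By (D.2),

$$h_n=\mathbb Q'[\Lambda^\nu]-\log\mathbb B[Z^\nu;A_n]\le C(1+h_n)^{1/2}.$$

So $h_n$ is bounded, and $\mathbb Q$ has finite entropy by lower semicontinuity.

Now split $\mu=\mu1_{H\le R}+\mu1_{H>R}$ and use (D.2) with $\mathbb Q'=\mathbb Q$. The contribution of the first part to $\Lambda^\mu$ or $\bar\Lambda^\mu$ is bounded in $L^2(\mathbb Q)$. By hypothesis, the contribution of the second part is uniformly small in $L^1(\mathbb Q)$ when $R$ is large. This settles $\Lambda^\mu$ and $\bar\Lambda^\mu$.

Finally, Bayes' formula and Jensen's inequality give

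$$Y^\mu_M-Y^\nu_M\ge\mathbb Q[\Lambda^\mu-\Lambda^\nu\mid\mathcal G_M],\qquad\mathbb Q\big[e^{Y^\mu_M-Y^\nu_M}\big]\le\frac{\mathbb B[Z^\mu]}{\mathbb B[Z^\nu]}\le C,$$

$$-Y^\nu_M\ge\mathbb Q[-\Lambda^\nu\mid\mathcal G_M],\qquad\mathbb Q\big[e^{-Y^\nu_M}\big]\le\frac1{\mathbb B[Z^\nu]}.$$

Thus the positive and negative parts of $Y^\mu_M-Y^\nu_M$ and of $Y^\nu_M$ are uniformly integrable. This proves Claim 10. Claims 9 and 10 together give the theorem. □
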